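\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oP}{\overline{P}}

\title{A Krylov--Safonov theorem and transition probability estimates for
non-reversible random walks on products of weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

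\begin{document}

\maketitle

\begin{abstract}
Several walkers move on weighted graphs. At each step one of them, or none, is
selected to jump, with probabilities which are bounded from below but otherwise
depend arbitrarily on the time and on all the positions. In general the
resulting walk is not reversible. Under the volume and time comparison
principles we give necessary and sufficient conditions for all such walks to
satisfy the parabolic mean value inequality, the parabolic Harnack inequality
and two-sided transition probability estimates. This carries the
Krylov--Safonov theory from the integer lattice to products of fractal type
graphs. The main tool is an $L^{q}$ comparison with independent walkers which
needs no geometric assumption.
\end{abstract}

\section{Introduction}

The subject of this paper is the discrete heat equation in non-divergence form,
\begin{equation}
u_{n}(x)-u_{n-1}(x)=\sum_{i=1}^{N}a_{i}(n,x)\,\triangle_{i}u_{n-1}(x),
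\label{heat}
\end{equation}
on a product $\Gamma_{1}\times\dots\times\Gamma_{N}$ of weighted graphs. Here
$\triangle_{i}=P_{i}-I$ is the Laplace operator of the $i$-th factor. The
coefficients $a_{1},\dots,a_{N}$ and $a_{0}=1-\sum_{i\geq1}a_{i}$ are at least
$\lambda>0$, and nothing else is assumed about them.

On $\ZZ^{N}$ the Harnack inequality and the Gaussian estimates survive two kinds
of rough perturbation. The first is a bounded change of the edge weights. It
keeps the walk reversible, and its theory has been extended far beyond the
lattice: by Delmotte \cite{De} in the Gaussian case, and for fractal type graphs
in \cite{GT1}, \cite{BB}, \cite{BM} and recently \cite{EB}. Telcs
\cite{T1,T2,T3} showed that neither the volume $V(x,R)$ nor the mean exit time
$E(x,R)$ has to be uniform in space. If both satisfy a comparison principle and
$e(x,\cdot)$ is the inverse of $E(x,\cdot)$, then the estimate
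\[
p_{n}(x,x)\leq\frac{C}{V(x,e(x,n))}
\]
is equivalent to the mean value inequality, and the elliptic Harnack inequality
gives the corresponding lower bound.

The second kind of perturbation is (\ref{heat}). It destroys reversibility, so
there is no symmetric Dirichlet form and the invariant measure is unknown. The
Harnack inequality for such equations is due to Krylov and Safonov \cite{KS} in
Euclidean space and to Lawler \cite{La} and Kuo and Trudinger \cite{KT} on the
lattice. Escauriaza \cite{Es} and Mustapha \cite{Mu} proved the two-sided
Gaussian estimates. This theory rests on the Aleksandrov--Krylov maximum
principle, which is proved with convex envelopes. Its extensions to manifolds of
non-negative curvature \cite{Ca} and to kinetic equations \cite{HZ,LMM,L6} also
use a differentiable structure. To our knowledge it has had no counterpart on
graphs with sub-Gaussian behaviour.

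We show that the conditions of the reversible theory are exactly what
(\ref{heat}) requires. Suppose that the factors satisfy the volume and time
comparison principles. Then all the equations (\ref{heat}) satisfy the parabolic
mean value inequality if and only if each factor satisfies the elliptic one
(Theorem \ref{tupper}), and the same is true for the Harnack inequality (Theorem
\ref{ttwo}). In the latter case, if the coefficients do not depend on time, the
transition kernel $Q$ has an invariant measure $\pi$, unique up to a factor, and
two-sided estimates hold. For example, if $E_{i}(x,R)\simeq R^{\beta_{i}}$, as
on the Sierpi\'{n}ski gasket and carpet graphs, they read
\begin{equation}
Q^{n}(x,y)\simeq\frac{\pi(y)}{\pi\big(\prod_{i}B_{i}(y_{i},n^{1/\beta_{i}})\big)}
\exp\left(-C\sum_{i=1}^{N}\Big(\frac{d_{i}(x_{i},y_{i})^{\beta_{i}}}{n}\Big)^{\frac{1}{\beta_{i}-1}}\right)
\label{example}
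\end{equation}
for $\max_{i}d_{i}(x_{i},y_{i})\leq cn$, with different constants in the two
directions. In general no uniformity in space is assumed.

The place of the Aleksandrov--Krylov principle is taken by Theorem \ref{tcomp}.
Let $m_{n}$ be the density of the walk at time $n$ and let $\oP$ be the kernel
with equal constant coefficients. Then
\[
\sum_{n=0}^{T}\Vert m_{n}\Vert_{q}^{q}\leq C\sum_{n=0}^{T}\Vert\oP^{\,n}m_{0}\Vert_{q}^{q}
\qquad\text{for all }T,
\]
where $q>1$ and $C$ depend only on $N$ and $\lambda$, and not on the graphs.

\section{Preliminaries}

A weighted graph is an infinite connected graph without loops, with weights
$\mu_{x,y}=\mu_{y,x}>0$ on its edges. Put $\mu(x)=\sum_{y\sim x}\mu_{x,y}$. The
random walk $X_{n}$ has kernel $P(x,y)=\mu_{x,y}/\mu(x)$ and density
$p_{n}(x,y)=P^{n}(x,y)/\mu(y)$. Let $d$ be the graph distance. For integers
$R\geq1$ let $B(x,R)=\{y:d(x,y)<R\}$ and $V(x,R)=\mu(B(x,R))$. Let $T_{x,R}$ be
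the exit time from $B(x,R)$ and set
\[
E(x,R)=\EE_{x}T_{x,R},\quad E(x,0)=0,\quad e(x,t)=\min\{R\geq1:E(x,R)\geq t\}.
\]
Note that $E(x,1)=1$ and $E(x,R+1)\geq E(x,R)+1$.

\begin{definition}
Condition $(\mathbf{p_{0}})$ means that $P(x,y)\geq p_{0}>0$ whenever $x\sim y$.
The volume comparison principle $(\mathbf{VC})$ and the time comparison
principle $(\mathbf{TC})$ mean, respectively, that
\[
V(x,2R)\leq C_{V}V(y,R),\qquad E(x,2R)\leq C_{T}E(y,R)
\]
for all $x$, $R$ and $y\in B(x,R)$.
\end{definition}

\begin{definition}
The mean value inequality $(\mathbf{MV})$ holds if
\[
h(x)\leq\frac{C}{V(x,R)}\sum_{y\in B(x,R)}h(y)\mu(y)
\]
whenever $h\geq0$ and $Ph=h$ on $B(x,R)$. The elliptic Harnack inequality
$(\mathbf{H})$ holds if $\max_{B(x,R)}h\leq C\min_{B(x,R)}h$ whenever $h\geq0$
and $Ph=h$ on $B(x,2R)$.
\end{definition}

Clearly $(H)$ and $(VC)$ imply $(MV)$. We use two results of the reversible
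theory. The first is part of \cite[Theorem 3.1]{T1} and is proved in \cite{T2}.
The second is the near diagonal lower estimate, see \cite{T3}.

\begin{theorem}[Telcs]
\label{tknown}Let a weighted graph satisfy $(p_{0})$, $(VC)$ and $(TC)$.

\begin{enumerate}
\item If $(MV)$ holds, then $p_{n}(x,x)\leq C/V(x,e(x,n))$.

\item If $(H)$ holds, then there is a $c>0$ such that
\[
p_{n}(x,y)+p_{n+1}(x,y)\geq\frac{c}{V(x,e(x,n))}
\]
whenever $n\geq1$ and $d(x,y)\leq\min\{n,c\,e(x,n)\}$.
\end{enumerate}
\end{theorem}

\begin{condition}
\label{cond}From now on $(\Gamma_{i},\mu_{i})$, $i=1,\dots,N$, are weighted
graphs satisfying $(p_{0})$, $(VC)$ and $(TC)$, and $0<\lambda\leq1/(N+1)$ is
fixed.
\end{condition}

Objects belonging to $\Gamma_{i}$ carry the index $i$, which is dropped when
only one factor is under discussion. Let $\Gamma=\prod\Gamma_{i}$ and
$\mu=\prod\mu_{i}$. The kernel $P_{i}$ acts on the $i$-th coordinate, and
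\[
P_{0}=I,\qquad\oP=\frac{1}{N+1}\sum_{i=0}^{N}P_{i}.
\]
These kernels commute and are reversible with respect to $\mu$. The constants
$c,C>0$, and those hidden in $\simeq$, may depend on $N$, $\lambda$ and the
constants in the hypotheses. They never depend on the coefficients.

\begin{definition}
\label{dsched}A \textbf{scheduled walk} is a process $Z_{n}$ with a
deterministic starting point such that
\[
\PP(Z_{n+1}=y\mid Z_{0},\dots,Z_{n})=\sum_{i=0}^{N}a_{n,i}P_{i}(Z_{n},y),
\]
where the $a_{n,i}\geq\lambda$ are arbitrary functions of $Z_{0},\dots,Z_{n}$
with $\sum_{i}a_{n,i}=1$.
\end{definition}

A scheduled walk can be built from independent random walks $X^{i}$ on the
factors and independent uniform variables $U_{n}\in[0,1)$. At step $n$ we use
$U_{n}$ to choose an index with the probabilities $a_{n,i}$, in such a way that
\begin{equation}
i\text{ is chosen whenever }U_{n}\in[i\lambda,(i+1)\lambda).  \label{forced}
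\end{equation}
If $i\geq1$ is chosen, the $i$-th coordinate makes the next unused step of
$X^{i}$. So the $i$-th coordinate of $Z_{n}$ is $X_{k}^{i}$, where $k\leq n$ is
the number of times $i$ has been chosen.

The factors may have different space-time scalings, so it is convenient to
measure distance by time (cf.\ \cite{Ki}).

\begin{lemma}
\label{lmetric}There are $\beta,\ell\geq1$ and metrics $\rho_{i}$ on
$\Gamma_{i}$ with the following properties.

\begin{enumerate}
\item $\rho_{i}(x,y)^{\beta}\simeq E_{i}(x,d_{i}(x,y))$. Moreover
$\rho_{i}(x,y)\geq1$ if $x\neq y$, and $\rho_{i}(x,y)\leq\ell$ if $x\sim y$.

\item The measure $W_{i}(x,r)$ of $D_{i}(x,r)=\{y:\rho_{i}(x,y)<r\}$ satisfies
$W_{i}(x,r)\simeq V_{i}(x,e_{i}(x,r^{\beta}))$ and $W_{i}(x,2r)\leq CW_{i}(x,r)$
for all $r>0$.

\item Put $\rho(x,y)=\max_{i}\rho_{i}(x_{i},y_{i})$. For every $\varepsilon>0$
there is an $\eta\in(0,1]$ such that for all scheduled walks and all $r>0$
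\begin{equation}
\PP\Big(\max_{k\leq\eta r^{\beta}}\rho(Z_{0},Z_{k})\geq r\Big)\leq\varepsilon.
\label{exit}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one factor and put $\tau(x,y)=E(x,d(x,y))$. If
$R=\max\{d(x,y),d(y,z)\}\geq1$, then
\[
\tau(x,z)\leq E(x,4R)\leq C_{T}E(y,2R)\leq C_{T}^{2}\max\{\tau(y,x),\tau(y,z)\}.
\]
In particular $\tau(x,y)\leq C_{T}^{2}\tau(y,x)$, and $\tau$ is comparable to a
quasi-metric. Hence $\tau^{1/\beta}$ is comparable to a metric for every large
$\beta$ \cite[Proposition 14.5]{He}. We take the same $\beta$ for all factors.
Since $\tau\geq1$ off the diagonal and $\tau=1$ on edges, a multiple of this
metric has property 1.

The strong Markov property gives
\[
E(x,2R)\geq E(x,R)+\min_{d(x,z)=R}E(z,R)\geq(1+C_{T}^{-2})E(x,R),
\]
and therefore
\begin{equation}
e(x,2t)\leq Ce(x,t).  \label{edoub}
\end{equation}
As $\{y:\tau(x,y)<t\}=B(x,e(x,t))$, property 2 follows from $(VC)$.

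For $z\in B(x,R)$ we have $\EE_{z}T_{x,R}\leq E(z,2R)\leq C_{T}E(x,R)$. The
Markov property at time $\lfloor E(x,R)/2\rfloor$ then shows that
\[
\PP_{x}\big(T_{x,R}>E(x,R)/2\big)\geq1/(2C_{T}).
\]
Fix an integer $j$. If $R\geq j$, the walk can leave $B(x,R)$ only after $j$
successive exits from balls $B(z,\lfloor R/j\rfloor)$, each started at its
centre $z\in B(x,R)$. By $(TC)$ there is a $c_{j}>0$ such that
$E(z,\lfloor R/j\rfloor)\geq2c_{j}E(x,R)$ for these $z$. Thus
\[
\PP_{x}\big(T_{x,R}\leq c_{j}E(x,R)\big)\leq\big(1-1/(2C_{T})\big)^{j}.
\]
If $c_{j}$ is small, this also holds for $R<j$, because then $c_{j}E(x,R)<1$.
Take $j$ large and $R=e(x,cr^{\beta})$, with $c$ so small that
$B(x,R)\subset D(x,r)$. This proves (\ref{exit}) for each $X^{i}$, with
$\varepsilon/N$ in place of $\varepsilon$. Up to time $n$ a scheduled walk uses
at most $n$ steps of each $X^{i}$, so property 3 follows.
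\end{proof}

We write $D(x,r)=\prod D_{i}(x_{i},r)$ for the balls of $\rho$ and
$W(x,r)=\mu(D(x,r))$. Thus
\[
W(x,n^{1/\beta})\simeq\prod_{i}V_{i}(x_{i},e_{i}(x_{i},n)).
\]
On $\ZZ\times\Gamma$ we use the measure $\nu(n,x)=\mu(x)$ and the metric
\[
\varrho((n,x),(k,y))=\max\{|n-k|^{1/\beta},\rho(x,y)\}.
\]
The backward cylinder at $z=(n,x)$ is
\[
\cC(z,r)=\{(k,y):0\leq n-k<r^{\beta},\ y\in D(x,r)\}.
\]
Its measure is $\lceil r^{\beta}\rceil W(x,r)$. By doubling there is an
$\alpha>0$ such that for $0<s\leq r$ and $w\in\cC(z,r)$
\begin{equation}
\frac{W_{i}(x_{i},r)}{W_{i}(x_{i},s)}\leq C\Big(\frac{r}{s}\Big)^{\alpha},\qquad
\frac{\nu(\cC(z,r))}{\nu(\cC(w,s))}\leq C\Big(\frac{r}{s}\Big)^{\alpha}.
\label{alpha}
\end{equation}

\begin{definition}
A \textbf{coefficient field} is a family of functions
$a_{0},\dots,a_{N}\geq\lambda$ on $\ZZ\times\Gamma$ with sum $1$. A function
$u:\ZZ\times\Gamma\to[0,\infty)$ is a \textbf{solution} on a set $\cU$ if
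\[
u(n,x)=\sum_{i=0}^{N}a_{i}(n,x)\sum_{y}P_{i}(x,y)u(n-1,y)
\qquad\text{for all }(n,x)\in\cU.
\]
It is a \textbf{subsolution} if this holds with $\leq$.
\end{definition}

This is equation (\ref{heat}). The \emph{space-time walk} of the field, started
at $(n,x)$, is $\zeta_{k}=(n-k,Z_{k})$, where $Z$ is the scheduled walk from $x$
which uses the probabilities $a_{i}(\zeta_{k})$ at step $k$. If $u$ is a
solution (subsolution) on $\cU$, then $u(\zeta_{k})$, stopped when $\zeta$
leaves $\cU$, is a martingale (submartingale).

\section{Upper estimates}

We begin with the comparison theorem. It uses neither Condition \ref{cond} on
the graphs nor the product structure.

\begin{theorem}
\label{tcomp}Let $P_{0}=I,P_{1},\dots,P_{N}$ be commuting Markov kernels on a
finite or countable set, with finitely many non-zero entries in each row, all
reversible with respect to a measure $\mu>0$. Let $Z$ be a scheduled walk as in
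Definition \ref{dsched}, and put $m_{n}(y)=\PP(Z_{n}=y)/\mu(y)$. If
\begin{equation}
1<q\leq1+\frac{\lambda^{2}}{72(N+1)},  \label{qrange}
\end{equation}
then for every $T\geq0$
\begin{equation}
\sum_{n=0}^{T}\Vert m_{n}\Vert_{L^{q}(\mu)}^{q}\leq\frac{8}{(N+1)\lambda}
\sum_{n=0}^{T}\Vert\oP^{\,n}m_{0}\Vert_{L^{q}(\mu)}^{q}.  \label{comp}
\end{equation}
\end{theorem}

The idea is the following. A scheduled step lowers the $L^{q}$ norm about as
much as a step of $\oP$ does, up to an error which is quadratic in the
oscillation of the coefficients. The same oscillation is dissipated when the
coefficients, weighted by the density of the walk, are averaged by $\oP$. Since
the coefficients are bounded, the errors can be summed.

Call a vector $M=(M_{0},\dots,M_{N})$ of finitely supported non-negative
functions \emph{admissible} if $M_{i}\geq\lambda m$ for all $i$, where
$m=\sum_{i}M_{i}$. Write $M=am$, where $a$ is a probability vector at each
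point, taken to be uniform where $m=0$. With $|\cdot|$ the Euclidean norm, set
\[
f(m)=\sum_{x}m(x)^{q}\mu(x),\qquad g(M)=\sum_{x}|a(x)|^{2}m(x)^{q}\mu(x),
\]
and $\Phi(M)=f(m)-\frac{1}{2}g(M)$. Since $|a|\leq1$, we have
$\frac{1}{2}f(m)\leq\Phi(M)\leq f(m)$.

\begin{lemma}
\label{lstep}If $M$ is admissible, $m'=\sum_{i}P_{i}M_{i}$ and (\ref{qrange})
holds, then
\[
\Phi(M)-\Phi(\oP M)\leq\frac{4}{(N+1)\lambda}\big(f(m)-f(m')\big).
\]
\end{lemma}

\begin{proof}
For $s,t\geq0$ let $b(s,t)=s^{q}-qst^{q-1}+(q-1)t^{q}$. We need two
inequalities:
\begin{equation}
b(s,t)\geq(q-1)\big(s^{q/2}-t^{q/2}\big)^{2},\qquad
b(s,t)\geq s^{2-q}\big(s^{q-1}-t^{q-1}\big)^{2}.  \label{breg}
\end{equation}
After the squares are expanded, they become the weighted arithmetic-geometric
mean inequalities
\begin{align*}
qst^{q-1}&\leq(2-q)s^{q}+2(q-1)(st)^{q/2},\\
s^{2-q}t^{2q-2}&\leq(2-q)st^{q-1}+(q-1)t^{q}.
\end{align*}

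The vector $\oP M$ is admissible. Write it as $\bar{a}\bar{m}$ with
$\bar{m}=\oP m$. For a function $F$ of $(i,x,y)$ put
\[
\langle F\rangle=\frac{1}{N+1}\sum_{i=0}^{N}\sum_{x,y}\mu(y)P_{i}(y,x)F(i,x,y).
\]
All the sums below are finite. Define
\begin{gather*}
J=\langle b(m(x),\bar{m}(y))\rangle,\qquad J'=\langle b(m(x),m'(y))\rangle,\\
G=\langle|\bar{a}(y)-a(x)|^{2}m(x)^{q}\rangle.
\end{gather*}
From $\bar{m}=\oP m$ and the definition of $b$ we get
\begin{equation}
J=f(m)-f(\bar{m}),\qquad J'=J+\sum_{y}b(\bar{m}(y),m'(y))\mu(y)\geq J.
\label{JJ}
\end{equation}

\emph{Step 1: the scheduled step.} Let $u=m^{q/2}$ and $v=(m')^{q/2}$, and
abbreviate
\begin{gather*}
b=b(m(x),m'(y)),\qquad\xi=v(y)-u(x),\qquad\xi'=v(y)-u(y),\\
\omega=\bar{a}_{i}(y)-a_{i}(x),\qquad\omega'=\bar{a}_{i}(y)-a_{i}(y).
\end{gather*}
We have $(N+1)\langle a_{i}(x)m(x)^{q}\rangle=f(m)$ and
\[
(N+1)\langle a_{i}(x)m(x)m'(y)^{q-1}\rangle=f(m')=(N+1)\langle\bar{a}_{i}(y)v(y)^{2}\rangle.
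\]
Therefore
\begin{equation}
\frac{f(m)-f(m')}{N+1}=\langle a_{i}(x)b\rangle+(q-1)\langle\omega v(y)^{2}\rangle.
\label{ident}
\end{equation}
Two averages vanish. First, $\langle\omega'u(y)v(y)\rangle=0$, since $\omega'$
does not depend on $x$ and its sum over $i$ is zero. Second,
$\langle(\omega-\omega')u(x)u(y)\rangle=0$ by reversibility, since
$\omega-\omega'=a_{i}(y)-a_{i}(x)$ is antisymmetric. We also have the identity
\begin{multline*}
\omega v(y)^{2}-\omega'u(y)v(y)-(\omega-\omega')u(x)u(y)\\
=\omega\xi^{2}+\omega u(x)(\xi+\xi')-\omega'u(y)\xi.
\end{multline*}
So the right side of (\ref{ident}) equals
\begin{equation}
\big\langle a_{i}(x)b+(q-1)\omega\xi^{2}\big\rangle
+(q-1)\big\langle\omega u(x)(\xi+\xi')-\omega'u(y)\xi\big\rangle.  \label{split}
\end{equation}
By (\ref{breg}), $(q-1)\xi^{2}\leq b$. Considering the two signs of $\omega$
separately, we find
\[
a_{i}(x)b+(q-1)\omega\xi^{2}\geq\min\{a_{i}(x),\bar{a}_{i}(y)\}\,b\geq\lambda b.
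\]
Thus the first term of (\ref{split}) is at least $\lambda J'$. For the second
term we use
\begin{align*}
\langle\omega^{2}u(x)^{2}\rangle&\leq G, & (q-1)\langle\xi^{2}\rangle&\leq J',\\
\langle(\omega')^{2}u(y)^{2}\rangle&\leq(N+1)G, & (q-1)\langle(\xi')^{2}\rangle&\leq(N+1)J'.
\end{align*}
The second line is obtained by keeping only the terms with $i=0$, and hence
$x=y$, in $G$ and $J'$. By the Cauchy--Schwarz inequality, the second term of
(\ref{split}) is in absolute value at most
\[
3\sqrt{(N+1)(q-1)GJ'}\leq\frac{\lambda}{2}J'+\frac{9(N+1)(q-1)}{2\lambda}G
\leq\frac{\lambda}{2}J'+\frac{\lambda}{16}G.
\]
Together with (\ref{JJ}) this gives
\begin{equation}
J\leq\frac{2}{(N+1)\lambda}\big(f(m)-f(m')\big)+\frac{G}{8}.  \label{step1}
\end{equation}

\emph{Step 2: the averaging step.} In this step $a,m$ are evaluated at $x$, and
$\bar{a},\bar{m}$ at $y$. We have
\[
G=\langle|a|^{2}m^{q}\rangle-\langle|\bar{a}|^{2}m^{q}\rangle
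-2\langle\bar{a}\cdot(a-\bar{a})m^{q}\rangle.
\]
The first average is $g(M)$. The second is at least $g(\oP M)$ by Jensen's
inequality. In the third we may replace $m^{q}$ by $m(m^{q-1}-\bar{m}^{q-1})$,
because $\sum_{x}\oP(y,x)m(x)(a(x)-\bar{a}(y))=0$ for every $y$. By
$|\bar{a}|\leq1$ and (\ref{breg}),
\[
2\big|\bar{a}\cdot(a-\bar{a})\,m(m^{q-1}-\bar{m}^{q-1})\big|
\leq\tfrac{1}{2}|a-\bar{a}|^{2}m^{q}+2b(m,\bar{m}).
\]
Hence $G\leq g(M)-g(\oP M)+G/2+2J$, that is,
\[
G\leq2\big(g(M)-g(\oP M)\big)+4J.
\]
Substituting this in (\ref{step1}), we obtain
\[
J-\tfrac{1}{2}\big(g(M)-g(\oP M)\big)\leq\frac{4}{(N+1)\lambda}\big(f(m)-f(m')\big).
\]
By (\ref{JJ}) the left side is $\Phi(M)-\Phi(\oP M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcomp}]
Let $M_{i}^{(n)}(x)=\EE(a_{n,i};Z_{n}=x)/\mu(x)$. The vector $M^{(n)}$ is
admissible with sum $m_{n}$, and reversibility gives
$m_{n+1}=\sum_{i}P_{i}M_{i}^{(n)}$. Since the kernels commute,
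\[
\oP^{\,s}m_{n+1}=\sum_{i}P_{i}\oP^{\,s}M_{i}^{(n)}\qquad\text{for all }s\geq0.
\]
Put $f_{n,s}=f(\oP^{\,s}m_{n})$, $\Phi_{n,s}=\Phi(\oP^{\,s}M^{(n)})$ and
$\Lambda=4/((N+1)\lambda)\geq1$. Lemma \ref{lstep}, applied to
$\oP^{\,s}M^{(n)}$, says that
\[
\Phi_{n,s}-\Phi_{n,s+1}\leq\Lambda(f_{n,s}-f_{n+1,s}).
\]
Sum over the triangle $n,s\geq0$, $n+s<T$. The left side telescopes in $s$ and
the right side in $n$, so
\[
\sum_{n=0}^{T}\Phi_{n,0}-\sum_{n+s=T}\Phi_{n,s}
\leq\Lambda\sum_{s=0}^{T}f_{0,s}-\Lambda\sum_{n+s=T}f_{n,s}.
\]
As $\Phi_{n,s}\leq\Lambda f_{n,s}$ and $\Phi_{n,0}\geq f_{n,0}/2$, this proves
(\ref{comp}).
\end{proof}

\begin{remark}
Let the state space be finite, $\mu$ a probability measure and $\oP$
irreducible. Dividing (\ref{comp}) by $T$ and letting $T\to\infty$, we see that
the stationary law $\pi$ of any chain $\sum_{i}a_{i}(x)P_{i}(x,y)$ with
$a_{i}\geq\lambda$ satisfies $\Vert\pi/\mu\Vert_{q}^{q}\leq8/((N+1)\lambda)$.
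\end{remark}

\begin{remark}
Commutativity cannot be dropped. On $\ZZ$ let $P_{1}$ exchange $2j$ with $2j+1$
and let $P_{2}$ exchange $2j$ with $2j-1$, for all $j$. If $\lambda<1/3$, we can
always favour the move towards the origin and obtain a positive recurrent chain.
The left side of (\ref{comp}) is then of order $T$, while the right side is
$o(T)$.
\end{remark}

We return to the product $\Gamma$.

\begin{definition}
The Krylov estimate $(\mathbf{K})$ holds if there are $q\in(1,2)$ and $C$ such
that for every scheduled walk, started at any $x$, and every $T\geq1$
\[
\sum_{n=0}^{T-1}\sum_{y}\Big(\frac{\PP(Z_{n}=y)}{\mu(y)}\Big)^{q}\mu(y)
\leq\frac{CT}{W(x,T^{1/\beta})^{q-1}}.
\]
\end{definition}

\begin{definition}
The parabolic mean value inequality $(\mathbf{PMV})$ holds if for every
$\theta>0$ there is a $C_{\theta}$ such that, for every coefficient field and
every subsolution $u$ on a cylinder $\cC=\cC(z,r)$,
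\[
u(z)^{\theta}\leq\frac{C_{\theta}}{\nu(\cC)}\sum_{w\in\cC}u(w)^{\theta}\nu(w).
\]
\end{definition}

\begin{theorem}
\label{tupper}Under Condition \ref{cond} the following are equivalent.

\begin{enumerate}
\item Every $\Gamma_{i}$ satisfies $(MV)$.

\item $(K)$ holds.

\item $(PMV)$ holds.
\end{enumerate}
\end{theorem}

The estimate $(K)$ will be used through the next lemma.

\begin{lemma}
\label{llarge}Assume $(K)$. There is an $\varepsilon_{1}>0$ with the following
property. If $\cG\subset\cC=\cC(z,r)$ and
$\nu(\cC\setminus\cG)\leq\varepsilon_{1}\nu(\cC)$, then with probability at
least $1/2$ the space-time walk from $z$ visits $\cG$ before it leaves $\cC$.
\end{lemma}

\begin{proof}
Let $z=(n,x)$, take $\eta$ from (\ref{exit}) with $\varepsilon=1/4$, and put
$T=\lceil\eta r^{\beta}\rceil$. With probability at least $3/4$ the points
$\zeta_{0},\dots,\zeta_{T-1}$ all lie in $\cC$. By H\"{o}lder's inequality,
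$(K)$ and doubling, the probability that they all lie in $\cC\setminus\cG$ is at
most
\[
\frac{1}{T}\sum_{k<T}\PP(\zeta_{k}\in\cC\setminus\cG)
\leq C\Big(\frac{\nu(\cC\setminus\cG)}{TW(x,T^{1/\beta})}\Big)^{1-1/q}
\leq C\varepsilon_{1}^{1-1/q}.
\]
Choose $\varepsilon_{1}$ so that this is at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tupper}]
$1\Rightarrow2$. Choose $q$ satisfying (\ref{qrange}) and $N\alpha(q-1)\leq1/2$.
On a single factor, Jensen's inequality, Theorem \ref{tknown} and (\ref{alpha})
give for $0\leq k<T$
\[
\Vert p_{k}(x_{i},\cdot)\Vert_{q}^{q}\leq p_{2k}(x_{i},x_{i})^{q-1}
\leq\frac{C}{W_{i}(x_{i},T^{1/\beta})^{q-1}}\Big(\frac{T}{k+1}\Big)^{\frac{1}{2N}}.
\]
Now $\oP^{\,n}=\EE(P_{1}^{k_{1}}\cdots P_{N}^{k_{N}})$, where
$(k_{0},\dots,k_{N})$ is multinomial. Each $k_{i}$ is binomial with parameters
$n$ and $1/(N+1)$, so $\EE\frac{1}{k_{i}+1}\leq\frac{N+1}{n+1}$. By convexity,
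for $n<T$,
\begin{align*}
\Vert\oP^{\,n}m_{0}\Vert_{q}^{q}
&\leq\frac{C}{W(x,T^{1/\beta})^{q-1}}\sum_{i=1}^{N}\EE\Big(\frac{T}{k_{i}+1}\Big)^{1/2}\\
&\leq\frac{C}{W(x,T^{1/\beta})^{q-1}}\Big(\frac{T}{n+1}\Big)^{1/2}.
\end{align*}
Summing over $n<T$ and applying Theorem \ref{tcomp}, we get $(K)$.

$2\Rightarrow3$. We may assume $u(z)>0$. For $w\in\cC$ put
$h(w)=r-\varrho(z,w)>0$, so that $\cC(w,h(w))\subset\cC$. Let $w$ maximize
$h^{\alpha/\theta}u$ on the finite set $\cC$. Fix $\sigma\in(0,1/2)$ with
$(1-2\sigma)^{-\alpha/\theta}\leq5/4$ and put $s=\sigma h(w)$. On $\cC(w,2s)$ we
have $h\geq(1-2\sigma)h(w)$, and hence $u\leq\frac{5}{4}u(w)$. We claim that
\begin{equation}
\nu\big(\{u>u(w)/2\}\cap\cC(w,s)\big)\geq c\,\nu(\cC(w,s)).  \label{half}
\end{equation}
If $s\leq\ell$, the point $w$ alone has enough measure, by doubling. Let
$s>\ell$ and suppose that (\ref{half}) fails with $c=\varepsilon_{1}$. Then
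Lemma \ref{llarge} applies to $\cG=\{u\leq u(w)/2\}\cap\cC(w,s)$. Start the
space-time walk at $w$ and stop it as soon as it enters $\cG$, leaves
$\cC(w,s)$, or has made $\lceil s^{\beta}\rceil-1$ steps. It stops inside
$\cC(w,2s)$, and with probability at least $1/2$ inside $\cG$. Thus
$u(w)\leq(\frac{1}{2}\cdot\frac{1}{2}+\frac{1}{2}\cdot\frac{5}{4})u(w)$, which
is impossible.

From (\ref{half}), (\ref{alpha}) and the choice of $w$,
\[
\frac{1}{\nu(\cC)}\sum_{\cC}u^{\theta}\nu\geq c_{\theta}u(w)^{\theta}
\Big(\frac{h(w)}{r}\Big)^{\alpha}\geq c_{\theta}u(z)^{\theta}.
\]

$3\Rightarrow1$. Let $h\geq0$ be harmonic on $B_{i}(x_{i},R)$. Take
$r^{\beta}=cE_{i}(x_{i},R)$ with $c$ so small that
$D_{i}(x_{i},r)\subset B_{i}(x_{i},R)$, and choose the other coordinates of $x$
arbitrarily. Then $u(n,y)=h(y_{i})$ is a solution on $\cC((0,x),r)$, and
$W_{i}(x_{i},r)\simeq V_{i}(x_{i},R)$. So $(PMV)$ with $\theta=1$ gives $(MV)$.
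\end{proof}

\section{Two-sided estimates}

The metric $\rho$ need not be geodesic. We therefore state the Harnack
inequality with a small inner ball, as in \cite{BGK}, and define the kernel
function by chains, following \cite{GT2}.

\begin{definition}
The parabolic Harnack inequality $(\mathbf{PH})$ holds if there are
$A,C_{H}\geq1$ and $\delta_{1}\in(0,1)$ such that the following is true for
every coefficient field. Let $x\in\Gamma$, $n\geq1$ and $r=n^{1/\beta}$. If $u$
is a solution on $\cU=(0,4n]\times D(x,Ar)$, then
\[
\max_{\cU^{-}}u\leq C_{H}\min_{\cU^{+}}u,
\]
where $\cU^{-}=[n,2n]\times D(x,\delta_{1}r)$ and
$\cU^{+}=[3n,4n]\times D(x,\delta_{1}r)$.
\end{definition}

\begin{definition}
The kernel function $\kappa(t,x,y)$ is the least integer $k\geq1$ for which
there are points $x=z_{0},z_{1},\dots,z_{k}=y$, not necessarily distinct, with
\[
\rho(z_{j-1},z_{j})^{\beta}\leq t/k\qquad(1\leq j\leq k).
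\]
If there is no such $k$, then $\kappa=\infty$.
\end{definition}

The function $\kappa$ is non-increasing in $t$, and the triangle inequality
gives
\begin{equation}
\kappa(t,x,y)\geq\rho(x,y)/t^{1/\beta}.  \label{klow}
\end{equation}

\begin{theorem}
\label{ttwo}Under Condition \ref{cond} the following are equivalent.

\begin{enumerate}
\item Every $\Gamma_{i}$ satisfies $(H)$.

\item $(PH)$ holds.

\item For every coefficient field which does not depend on time, the kernel
$Q(x,y)=\sum_{i}a_{i}(x)P_{i}(x,y)$ has a positive invariant measure $\pi$,
unique up to a factor, and for all $x,y\in\Gamma$ and $n\geq1$
\begin{align}
Q^{n}(x,y)&\leq\frac{C\pi(y)}{\pi(D(y,n^{1/\beta}))}\exp\big(-c\,\kappa(Cn,x,y)\big),
\label{UE}\\
Q^{n}(x,y)&\geq\frac{c\,\pi(y)}{\pi(D(y,n^{1/\beta}))}\exp\big(-C\kappa(cn,x,y)\big).
\label{LE}
\end{align}
\end{enumerate}

If these statements hold, then $\pi$ is doubling, and there is a $q>1$ such that
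on every ball $D=D(x,r)$
\begin{equation}
\Big(\frac{1}{\mu(D)}\sum_{y\in D}\Big(\frac{\pi(y)}{\mu(y)}\Big)^{q}\mu(y)\Big)^{1/q}
\leq C\,\frac{\pi(D)}{\mu(D)}.  \label{RH}
\end{equation}
\end{theorem}

We first show that no schedule can keep the walk away from a small ball.

\begin{lemma}
\label{lball}Let every $\Gamma_{i}$ satisfy $(H)$. There is a $\delta\in(0,1)$
such that for every $\varepsilon>0$, every $n\geq1$ and every scheduled walk
started at $x$
\begin{equation}
\PP\big(Z_{n}\in D(y,\varepsilon n^{1/\beta})\big)\geq c(\varepsilon)>0
\qquad\text{if }\rho(x,y)\leq\delta n^{1/\beta}.  \label{SB}
\end{equation}
\end{lemma}

\begin{proof}
Consider one factor. We have $d(x,y)\leq E(x,d(x,y))\leq C\rho(x,y)^{\beta}$,
and $E(x,Ld(x,y))\leq C_{L}\rho(x,y)^{\beta}$ for each fixed integer $L$. Hence
there is a $\delta_{0}\in(0,1/2)$ such that the lower bound of Theorem
\ref{tknown} applies at time $k\geq1$ whenever
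$\rho(x,y)\leq2\delta_{0}k^{1/\beta}$. Summing it over $D(y,s)$, we get
\begin{equation}
\PP_{x}\big(X_{k}\in D(y,s)\text{ or }X_{k+1}\in D(y,s)\big)
\geq c\,(s/k^{1/\beta})^{\alpha}  \label{hit}
\end{equation}
whenever $\rho(x,y)$ and $s$ are at most $\delta_{0}k^{1/\beta}$.

Combine (\ref{hit}) with the exit estimate (\ref{exit}), which was proved for
the factors as well. We find an $A_{1}$ such that, from any point of
$D(y,\delta_{0}k^{1/\beta})$, with probability at least $c$ the walk is in this
ball again at time $k$ or $k+1$ and has not left $D(y,A_{1}k^{1/\beta})$ in
between. By the strong Markov property it stays in the larger ball for $n$ steps
with probability at least $c^{\lceil n/k\rceil}$.

Return to the product. Take $\delta\leq\lambda\delta_{0}/4$ so small that
$\rho(x,y)\leq\delta n^{1/\beta}$ implies $\sum_{i}d_{i}(x_{i},y_{i})\leq n$.
Then $\PP(Z_{n}=y)\geq(\lambda p_{0})^{n}$, so we may assume that $n$ is large
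in terms of $\varepsilon$. Put
\[
k_{0}=\lfloor\lambda n/2\rfloor,\qquad
k=\big\lfloor n\min\{\lambda/4,(\varepsilon/A_{1})^{\beta}\}\big\rfloor.
\]
Apply (\ref{hit}) at time $k_{0}$ with $s=\delta_{0}k^{1/\beta}$, and then the
preceding paragraph. This shows that each of the events
\[
\big\{X_{j}^{i}\in D_{i}(y_{i},\varepsilon n^{1/\beta})\text{ for all }k_{0}<j\leq n\big\},
\qquad i=1,\dots,N,
\]
has probability at least $c(\varepsilon)$. With probability at least $1/2$, each
interval in (\ref{forced}) contains more than $k_{0}$ of the variables
$U_{0},\dots,U_{n-1}$. These $N+1$ events are independent, and together they
imply $Z_{n}\in D(y,\varepsilon n^{1/\beta})$.
\end{proof}

\begin{lemma}
\label{lPH}Suppose that the scheduled walks of a given coefficient field satisfy
$(K)$ and (\ref{SB}). Then $(PH)$ holds for this field, and its constants depend
on the field only through those in $(K)$ and (\ref{SB}).
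\end{lemma}

\begin{proof}
The proofs of Lemma \ref{llarge} and of $(PMV)$ use only the walks of the given
field, so both are available. Put $\delta_{1}=\delta/16$. If $n<8$, then
$D(x,\delta_{1}r)=\{x\}$ and it is enough to use $u(k+1,x)\geq\lambda u(k,x)$.
Let $n\geq8$ and $z_{\pm}\in\cU^{\pm}$. By homogeneity it suffices to show that
$u(z_{+})\leq1$ implies $u(z_{-})\leq C$.

Fix $\varepsilon=\delta/256$. By (\ref{exit}) there is an $A_{0}$ such that
(\ref{SB}) remains true, with half the constant, if the walk is also required to
stay within distance $A_{0}n^{1/\beta}$ of its starting point. Put $A=1+4A_{0}$.
The martingale property then gives
\begin{equation}
u(k',y')\geq c\min_{D(y,\varepsilon s)}u(k,\cdot),\qquad s=(k'-k)^{1/\beta},
\label{prop}
\end{equation}
whenever $1\leq k<k'\leq4n$, $y'\in D(x,r)$ and $\rho(y,y')\leq\delta s$.

For $0\leq\sigma\leq\delta_{1}$ let
\[
\cK(\sigma)=[1,2n+(\sigma r)^{\beta}]\times D(x,(2\delta_{1}+\sigma)r).
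\]
Let $t_{*}$ be the largest power of $4$ not exceeding $n/8$. For
$z=(k,y)\in\cK(\delta_{1})$ and $t\in\{1,4,16,\dots,t_{*}\}$ define the forward
box
\[
\cS(z,t)=[k+t,k+2t)\times D(y,\tfrac{1}{2}\delta t^{1/\beta}).
\]
It is contained in $[1,3n)\times D(x,r)$. Write $\cL_{h}=\{u\geq h\}$.

\emph{Step 1.} There are $\varepsilon_{2}>0$ and $c_{2}\in(0,\lambda]$ such that
for $4t\leq t_{*}$
\begin{equation}
\nu(\cS(z,t)\setminus\cL_{h})\leq\varepsilon_{2}\nu(\cS(z,t))
\quad\Longrightarrow\quad\cS(z,4t)\subset\cL_{c_{2}h}.  \label{grow}
\end{equation}
Indeed, let $s_{0}=\delta t^{1/\beta}/4$ and $w\in\{k+2t-1\}\times D(y,s_{0})$.
The cylinder $\cC(w,s_{0})$ lies in $\cS(z,t)$ and has comparable measure. If
$\varepsilon_{2}$ is small, Lemma \ref{llarge} gives $u(w)\geq h/2$. The points
of $\cS(z,4t)$ are between $2t$ and $6t$ time units later than $w$, and their
distance from $y$ is less than $\delta(2t)^{1/\beta}$. Since
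$\varepsilon(6t)^{1/\beta}\leq s_{0}$, (\ref{grow}) follows from (\ref{prop}).

\emph{Step 2.} With $\gamma=\log_{4}(1/c_{2})$,
\begin{equation}
\cS(z,t)\subset\cL_{h}\quad\Longrightarrow\quad t\leq Ch^{-1/\gamma}n.
\label{small}
\end{equation}
Indeed, iterating (\ref{grow}) we get $u\geq(t/n)^{\gamma}h$ on $\cS(z,t_{*})$.
The point $z_{+}$ is between $n/4$ and $4n$ time units later than $k+t_{*}$, and
its distance from $y$ is less than $4\delta_{1}r=\delta r/4$. Moreover
$\varepsilon(4n)^{1/\beta}\leq\frac{1}{2}\delta t_{*}^{1/\beta}$, because
$t_{*}>n/32$. So (\ref{prop}) gives $1\geq u(z_{+})\geq c(t/n)^{\gamma}h$.

\emph{Step 3.} Let $z=(k,y)\in\cL_{h}\cap\cK(\sigma)$. The box
$\cS(z,1)=\{(k+1,y)\}$ lies in $\cL_{c_{2}h}$, since $c_{2}\leq\lambda$. Let
$t(z)\leq t_{*}$ be the largest power of $4$ with
$\cS(z,t(z))\subset\cL_{c_{2}h}$. By (\ref{small}),
\[
(2t(z))^{1/\beta}\leq\psi(h)r,\qquad\text{where }\psi(h)=Ch^{-1/(\beta\gamma)}.
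\]
If $h\geq h_{0}$, a large constant, then $t(z)<t_{*}$. By (\ref{grow}) and the
maximality of $t(z)$, the set $\cL_{c_{2}h}\setminus\cL_{h}$ occupies at least
the fraction $\varepsilon_{2}$ of $\cS(z,t(z))$. This box lies in the
$\varrho$-ball of radius $(2t(z))^{1/\beta}$ about $z$ and has comparable
measure. It also lies in $\cK(\sigma+\psi(h))$, provided that
$\sigma+\psi(h)\leq\delta_{1}$.

From these finitely many balls choose a disjoint subfamily whose threefold
enlargements cover $\cL_{h}\cap\cK(\sigma)$. Doubling gives
\[
\nu(\cL_{h}\cap\cK(\sigma))\leq C_{2}\,\nu\big((\cL_{c_{2}h}\setminus\cL_{h})\cap\cK(\sigma+\psi(h))\big).
\]
With $\vartheta=C_{2}/(1+C_{2})<1$ it follows that
\begin{equation}
\nu(\cL_{h}\cap\cK(\sigma))\leq\vartheta\,\nu\big(\cL_{c_{2}h}\cap\cK(\sigma+\psi(h))\big).
\label{decay}
\end{equation}

\emph{Step 4.} Put $h_{j}=h_{0}c_{2}^{-j}$ and $\sigma_{j}=\sum_{l>j}\psi(h_{l})$,
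with $h_{0}$ so large that $\sigma_{0}\leq\delta_{1}$. By (\ref{decay}) and
induction,
\[
\nu(\cL_{h_{j}}\cap\cK(\sigma_{j}))\leq\vartheta^{j}\nu(\cK(\delta_{1})).
\]
Choose $\theta>0$ with $c_{2}^{-\theta}\vartheta<1$. Then
$\sum_{\cK(0)}u^{\theta}\nu\leq CnW(x,r)$. The cylinder
$\cC(z_{-},\delta_{1}r)$ lies in $\cK(0)$ and has measure at least $cnW(x,r)$.
So $(PMV)$ gives $u(z_{-})\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttwo}]
$1\Rightarrow2$. Since $(H)$ implies $(MV)$, Theorem \ref{tupper} gives $(K)$.
Now apply Lemmas \ref{lball} and \ref{lPH}.

\medskip
$2\Rightarrow1$. Here $(PH)$ is needed for one coefficient field only. Given
$R$, take $n=\lceil CE_{i}(x_{i},R)\rceil$ with $C$ so large that
$B_{i}(x_{i},R)\subset D_{i}(x_{i},\delta_{1}n^{1/\beta})$. By (\ref{edoub}),
$D_{i}(x_{i},An^{1/\beta})\subset B_{i}(x_{i},LR)$ for a fixed integer $L$. A
harmonic function of the $i$-th coordinate is a solution, so $(H)$ holds with
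$LR$ in place of $2R$. For $R\geq2L$, chaining balls of radius
$\lfloor R/L\rfloor$ along geodesics from the centre gives $(H)$ itself. For
$R<2L$ it follows from $(p_{0})$.

\medskip
$1\Rightarrow3$. We may use $(K)$, (\ref{SB}) and $(PH)$.

\emph{Existence and doubling of $\pi$.} Fix $o\in\Gamma$ and a sequence
$z_{j}\to\infty$. Start the chain at $z_{j}$ and let $g_{j}(y)$ be the mean
number of visits to $y$ before the first return. By irreducibility $g_{j}$ is
finite and positive, and $g_{j}Q=g_{j}$ off $z_{j}$. Away from $z_{j}$, the
values of $g_{j}$ at points one step apart differ at most by the factor
$1/(\lambda p_{0})$. So a subsequence of $g_{j}/g_{j}(o)$ converges pointwise to
a positive invariant measure.

Let $\pi$ be any positive invariant measure, and write $\Pi(x,r)=\pi(D(x,r))$.
Invariance and (\ref{SB}) give
\[
\Pi(y,\tfrac{1}{4}\delta n^{1/\beta})
=\sum_{x}\pi(x)Q^{n}\big(x,D(y,\tfrac{1}{4}\delta n^{1/\beta})\big)
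\geq c\,\Pi(y,\delta n^{1/\beta}).
\]
For $s\geq1/2$ take $n=\lceil(2s/\delta)^{\beta}\rceil$ to get
$\Pi(y,2s)\leq C\Pi(y,s)$. For $s<1/2$ both balls are $\{y\}$.

\emph{The upper estimate.} The function $(j,z)\mapsto Q^{j}(z,y)$, extended by
zero to $j<0$, is a solution everywhere except at $(0,y)$. Let $t\geq1$ and
$j\geq0$ be integers, and suppose that $j\geq t$ or $\rho(z,y)\geq At^{1/\beta}$.
Then $(PH)$, shifted in time, gives
\begin{equation}
Q^{j}(z,y)\leq C_{H}Q^{j+2t}(z',y)\qquad\text{for }z'\in D(z,\delta_{1}t^{1/\beta}).
\label{QH}
\end{equation}
Multiplying by $\pi(z')$ and summing over $z'$, we obtain under the same
assumption
\begin{equation}
Q^{j}(z,y)\leq\frac{C\pi(y)}{\Pi(z,t^{1/\beta})}.  \label{DUE}
\end{equation}

By (\ref{exit}) there is an $L$ such that, for every $t$, the probability of
reaching distance $Lt^{1/\beta}$ from the starting point within $2t$ steps is at
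most $1/16$. Put $C_{3}=4(L+A+\ell)^{\beta}$ and $\kappa=\kappa(C_{3}n,x,y)$. We
may assume $Q^{n}(x,y)>0$. A path of the walk is then a chain of $n$ steps, so
$\kappa\leq n$. If $\kappa\leq2$, then (\ref{UE}) follows from (\ref{DUE}) with
$j=t=n$, (\ref{klow}) and doubling.

Otherwise put $k=\kappa-2$, $t=\lceil n/k\rceil\leq4n/(k+1)$ and
$s=t^{1/\beta}$. Let $S_{0}=0$, and let $S_{j+1}$ be the first time after
$S_{j}$ at which the walk is at distance at least $Ls$ from $Z_{S_{j}}$. Let $S$
be the first time at which its distance from $y$ is at most $As+\ell$.

Suppose that $S_{j}\leq S<S_{j+1}$ for some $j<k$. Then
$Z_{S_{0}},\dots,Z_{S_{j}},Z_{S},y$ is a chain of at most $k+1$ steps, each of
length at most $(L+A+\ell)s\leq(C_{3}n/(k+1))^{1/\beta}$. This gives
$\kappa\leq k+1$, which is false. Hence $S\geq S_{k}>0$, and so
$As<\rho(Z_{S},y)\leq As+\ell$ if $S$ is finite.

If $S_{k}\leq n$, at least half of the first $k$ increments $S_{j+1}-S_{j}$ are
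at most $2t$. By the strong Markov property,
\[
\PP(S\leq n)\leq\PP(S_{k}\leq n)\leq2^{k}16^{-k/2}=2^{-k}.
\]
Now apply (\ref{DUE}) at $z=Z_{S}$ and use doubling:
\[
Q^{n}(x,y)=\EE\big(Q^{n-S}(Z_{S},y);S\leq n\big)
\leq\frac{C2^{-k}\pi(y)}{\Pi(y,s)}\leq\frac{Ck^{C}2^{-k}\pi(y)}{\Pi(y,n^{1/\beta})}.
\]
This proves (\ref{UE}).

\emph{The lower estimate.} Let $r=n^{1/\beta}$. By (\ref{UE}), (\ref{klow}) and
doubling, there is an $L_{1}$ such that the points $z\notin D(y,L_{1}r)$
contribute at most one half of the sum $\sum_{z}\pi(z)Q^{n}(z,y)=\pi(y)$. Hence
$Q^{n}(z,y)\geq c\pi(y)/\Pi(y,r)$ for some $z\in D(y,L_{1}r)$. By (\ref{QH}),
the same bound, with a smaller $c$, holds for $Q^{3n}(\cdot,y)$ on
$D(z,\delta_{1}r)$.

Fix an integer $L_{2}\geq(L_{1}/\delta)^{\beta}$. By (\ref{SB}), the walk from
$y$ is in $D(z,\delta_{1}r)$ at time $L_{2}n$ with probability at least $c$. So
$Q^{(L_{2}+3)n}(y,y)\geq c\pi(y)/\Pi(y,r)$. Since
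$Q^{j+1}(y,y)\geq\lambda Q^{j}(y,y)$ for all $j\geq0$, it follows that
\begin{equation}
Q^{n}(y,y)\geq\frac{c\,\pi(y)}{\Pi(y,n^{1/\beta})}\qquad\text{for all }n\geq1.
\label{DLE}
\end{equation}

Now let $x\neq y$, put $c_{3}=\delta_{1}^{\beta}/16$, and suppose that
$k=\kappa(c_{3}n,x,y)$ is finite, with chain $z_{0},\dots,z_{k}$. Some step of
the chain has length at least $1$, so $k\leq c_{3}n$. Thus
$t=\lfloor n/(4k)\rfloor\geq n/(8k)$, and every step is shorter than
$\delta_{1}t^{1/\beta}$. As $n-2kt\geq t$, we can apply (\ref{QH}) $k$ times
along the chain:
\[
Q^{n}(x,y)\geq C_{H}^{-k}Q^{n-2kt}(y,y).
\]
With (\ref{DLE}) this proves (\ref{LE}).

\emph{Uniqueness of $\pi$.} The constants above do not depend on $\pi$. For
fixed $y$ and large $n$ the two estimates give
$\pi(y)/\pi(o)\simeq Q^{n}(o,y)/Q^{n}(o,o)$. Hence $\inf\pi/\pi'>0$ for any two
positive invariant measures $\pi,\pi'$. Call this infimum $b$. The measure
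$\pi-b\pi'$ is non-negative and invariant, so it is either zero or positive
everywhere. The latter is impossible, because $\inf(\pi-b\pi')/\pi'=0$.

\emph{Proof of (\ref{RH}).} We may assume $r\geq1$. Put
$T=2\lceil r^{\beta}/c_{3}\rceil$. For $T/2\leq n<T$ and $y\in D$ we have
$\kappa(c_{3}n,x,y)=1$, so $Q^{n}(x,y)\geq c\pi(y)/\pi(D)$. Inserting this in
$(K)$ gives (\ref{RH}).

\medskip
$3\Rightarrow1$. Take $a_{i}=1/(N+1)$, so that $Q=\oP$ and $\pi$ is a multiple
of $\mu$. By (\ref{UE}), (\ref{klow}) and doubling,
$Q^{n}(x,y)/\mu(y)\leq C/W(x,(n+1)^{1/\beta})$ for all $y$ and $n\geq0$. With
(\ref{alpha}) this gives $(K)$ for this walk when $N\alpha(q-1)\leq1/2$. Summing
(\ref{LE}) over a small ball on which $\kappa=1$ gives (\ref{SB}), for a
suitable $\delta$. By Lemma \ref{lPH}, $(PH)$ holds for this field, and we saw
that this implies statement 1.
\end{proof}

\begin{remark}
Suppose that $E_{i}(x,R)\simeq R^{\beta_{i}}$ with $\beta_{i}\geq2$. Then
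$\rho^{\beta}\simeq\max_{i}d_{i}^{\beta_{i}}$. Dividing a geodesic in each
factor into $k$ nearly equal parts, we find
\[
\kappa(n,x,y)\simeq1+\sum_{i}\big(d_{i}(x_{i},y_{i})^{\beta_{i}}/n\big)^{1/(\beta_{i}-1)}
\]
for $\max_{i}d_{i}(x_{i},y_{i})\leq cn$. So (\ref{UE}) and (\ref{LE}) take the
form (\ref{example}).
\end{remark}

\begin{remark}
The measure $\pi$ cannot be replaced by $\mu$ in (\ref{UE}). On $\ZZ^{3}$ that
would force transience, whereas a walk which strongly favours its coordinate of
largest absolute value is recurrent \cite{PPS}. We do not know the best exponent
in Theorem \ref{tcomp}, or whether Theorem \ref{ttwo} extends to commuting
kernels which do not come from a product.
\end{remark}

For $\Gamma_{i}=\ZZ$ with unit weights, Theorem \ref{ttwo} recovers the nearest
neighbour case of the results of Lawler \cite{La}, Kuo and Trudinger \cite{KT}
and Mustapha \cite{Mu}, and (\ref{RH}) is the analogue of the reverse H\"{o}lder
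inequality of Fabes and Stroock \cite{FS}. For $\Gamma_{i}=\ZZ^{d_{i}}$ with
arbitrary weights bounded above and below, it covers both classical kinds of
perturbation in one equation. The passage from $(K)$ to $(PMV)$ and $(PH)$
follows the scheme of Krylov and Safonov \cite{KS}, and the normalization of the
estimates by an invariant measure is taken from \cite{Es} and \cite{Mu}. The
proof of Theorem \ref{tcomp} is in the spirit of the heat flow method of Carlen,
Lieb and Loss \cite{CLL} and Bennett, Carbery and Tao \cite{BCT}. For a single
Euclidean Laplacian a related $L^{2}$ bound is the duality estimate of Pierre
and Schmitt \cite{PS}. Walkers on a graph whose moves are scheduled by an
adversary were studied, for their meeting times, by Coppersmith, Tetali and
Winkler \cite{CTW}.

\end{document}
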